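\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Qch}{\mathsf{Qch}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Spec}{\mathrm{Spec}}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\ccc}{\mathcal{C}}
\newcommand{\ddd}{\mathcal{D}}
\newcommand{\ooo}{\mathcal{O}}
\newcommand{\iii}{\mathcal{I}}
\newcommand{\jjj}{\mathcal{J}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\lra}{\longrightarrow}

\title{On the tensor product of categories of quasicoherent sheaves}
\author{Claude}
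\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the range of the formula $\Qch(X)\boxtimes\Qch(Y)\cong\Qch(X\times Y)$ for schemes and algebraic stacks. We prove it when $X$ is quasi-compact and quasi-separated and $Y$ is arbitrary, which settles a conjecture of Brandenburg. We also prove it when $X$ is presented by countably many affine schemes and $Y$ by fewer than $\bb$, the bounding number. In general the formula is false, already for the square of a smooth separated complex surface. For locally noetherian schemes and quasi-separated stacks over a field, we give a necessary and sufficient condition in terms of irreducible components. For certain explicit pairs of schemes, the formula is independent of ZFC.
\end{abstract}

\section{Introduction}

The quasicoherent sheaves on a scheme or algebraic stack $X$ form a Grothendieck category $\Qch(X)$, which in non-commutative geometry stands in for $X$ itself. From this point of view one needs an operation on Grothendieck categories that reproduces the product of spaces. Lowen, Ramos Gonz\'alez and Shoikhet constructed such an operation $\boxtimes$ by means of linear sites, and identified it with Kelly's tensor product of locally presentable categories \cite{LRS}. For $X$ and $Y$ over a commutative ring $k$, the external tensor product induces a functor
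\begin{equation}\label{eqphi}
\Phi:\Qch(X)\boxtimes\Qch(Y)\lra\Qch(X\times Y).
\end{equation}
We say that the \emph{product formula} holds for $(X,Y)$ if $\Phi$ is an equivalence. It is proved for projective schemes in \cite[Thm.~4.12]{LRS}, and is expected there to extend to schemes in general and to suitable stacks \cite[Rem.~4.13]{LRS}. The purpose of this paper is to find out how far this expectation is correct.

The strongest earlier results that we know of all assume that both factors are quasi-compact and quasi-separated (qcqs). Sch\"appi treated stacks with affine diagonal and the resolution property \cite{Sch1}, \cite{Sch2}. Brandenburg treated the product of a qcqs scheme with a qcqs algebraic stack, and conjectured the formula for two qcqs algebraic stacks \cite[Thm.~A, Rem.~6.11]{Br}. Stefanich proved it for quasi-compact geometric stacks with quasi-affine diagonal \cite{St}.

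To state our results we need three cardinals. We write $\ell(X)$ for the least cardinality of a covering of $X$ by quasi-compact opens, and $w(X)$ for the least number of affine schemes in a smooth presentation of $X$ (\S\ref{parstacks}). If $X$ is quasi-separated and $\ell(X)$ is infinite, then $w(X)=\ell(X)$. The \emph{bounding number} $\bb$ is the least cardinality of a family of functions $\N\to\N$ which is not eventually dominated by a single function. It is regular, it satisfies $\aleph_1\leq\bb\leq 2^{\aleph_0}$, and the equality $\bb=\aleph_1$ is independent of ZFC \cite{Bl}.

Over any ring $k$, we prove the product formula for algebraic stacks in each of the following cases (Theorem \ref{thmpos}):
\begin{enumerate}
\item $X$ is qcqs and $Y$ is arbitrary;
\item $w(X)\leq\aleph_0$ and $w(Y)<\bb$.
\end{enumerate}
Case (1) contains Brandenburg's conjecture. Case (2) covers all pairs of quasi-separated stacks which are countable unions of quasi-compact opens, such as stacks of vector bundles on curves.

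The bound $\bb$ is optimal, and in the locally noetherian case the answer is complete. Let $k$ be a field and let $X$ and $Y$ be locally noetherian and quasi-separated. Our main result (Theorem \ref{thmclass}) says that the product formula holds \emph{if and only if}, possibly after interchanging $X$ and $Y$, one of the following is true:
\begin{enumerate}
\item[(a)] the irreducible components of $X$ are quasi-compact;
\item[(b)] the irreducible components of $X$ have $\ell\leq\aleph_0$ and those of $Y$ have $\ell<\bb$.
\end{enumerate}
It follows that the formula holds for all separated schemes locally of finite type over $k$ precisely when $k$ is countable. For the affine lines with $\aleph_0$ and with $\aleph_1$ origins, it holds precisely when $\bb>\aleph_1$. We also show that it can fail for quasi-compact schemes (\S\ref{parex}).

The positive results are obtained in two steps.
\begin{enumerate}
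\item[(i)] We isolate a property of $\Qch(X)$, called $\lambda$-continuity, and establish it for all $\lambda$ if $X$ is qcqs, and for $\lambda<\bb$ if $w(X)\leq\aleph_0$ (\S\ref{parcont}).
\item[(ii)] For $w(X)\leq\aleph_0$, we show that $\lambda$-continuity implies the product formula for all $Y$ with $w(Y)\leq\lambda$ (\S\ref{parcomp}). The converse is also true (\S\ref{partest}).
\end{enumerate}

Conditions (a) and (b) are modelled on Brooke-Taylor's characterization of the pairs of CW complexes whose product is a CW complex \cite{BT}, which completes work of Dowker \cite{Do}, Tanaka \cite{Ta} and others. The combinatorial ideas that we borrow from that subject are listed in \S\ref{parcw}. Fibre products are discussed in \S\ref{parrel}.

\section{Tensor product of categories of cartesian modules}

Throughout, $k$ is a commutative ring, Grothendieck categories are $k$-linear, and unadorned products and tensor products are taken over $k$. Algebraic stacks are understood as in \cite{SP}. In this section we translate the problem into the language of diagrams of algebras, and compute $\Phi$ in terms of germs.

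\subsection{The tensor product}
We use the following facts about Grothendieck categories $\ccc$ and $\ddd$ \cite[Def.~4.2, Thm.~5.4, Rem.~5.5]{LRS}. The category $\ccc\boxtimes\ddd$ is a Grothendieck category. It receives a bilinear functor $(A,B)\mapsto A\odot B$ which is universal among those that are cocontinuous in each variable. For $M\in\ccc\boxtimes\ddd$ we put
$$M(A,B)=\Hom(A\odot B,M).$$
If $\ccc_0\subseteq\ccc$ and $\ddd_0\subseteq\ddd$ are small full generating subcategories, then $M\mapsto M(-,-)$ identifies $\ccc\boxtimes\ddd$ with the category of sheaves on the tensor product site $\ccc_0\otimes\ddd_0$. Sheafification is exact and sends the module represented by $(A,B)$ to $A\odot B$.

In particular the objects $A\odot B$ generate. Moreover, since a subsheaf of a sheafified representable is the sheafification of a sieve, we have:
\begin{enumerate}
\item[(S)] Every subobject of $A_0\odot B_0$ is a sum of images of morphisms of the form $\sum_{l=1}^r\chi_l\odot\psi_l:A\odot B\lra A_0\odot B_0$.
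\end{enumerate}

\subsection{Flat diagrams}
A \emph{flat diagram} is a functor $R$ from a small category $I$ with finite Hom-sets to commutative $k$-algebras, all of whose transition maps are flat. Its \emph{size} is the number of arrows of $I$. An \emph{$R$-module} $G$ consists of $R_i$-modules $G(i)$ and functorial semilinear transition maps. For an arrow $u:i\to i'$ we thus have a linear map
$$\theta_u:G(i)\otimes_{R_i}R_{i'}\lra G(i').$$
We call $G$ \emph{cartesian} if all $\theta_u$ are bijective. This defines categories $\Qch(R)\subseteq\Mod(R)$. By flatness, the full subcategory $\Qch(R)$ is closed under kernels and colimits.

The category $\Mod(R)$ has projective generators $h_i$ with $\Hom(h_i,G)=G(i)$, and each $h_i(i')$ is finite free over $R_{i'}$. For a regular cardinal $\kappa$, a module is \emph{$\kappa$-presented} if it is the cokernel of a map between sums of fewer than $\kappa$ modules $h_i$. For $\kappa=\aleph_0$ we say \emph{finitely presented}. These terms always refer to $\Mod(R)$.

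The following lemma is standard (compare \cite{EE}). It shows that $\Qch(R)$ is a Grothendieck category.

\begin{lemma}\label{lemgen}
Let $R$ have size at most $\lambda$, with $\lambda$ infinite. Every element of a cartesian module $A$ lies in a cartesian submodule generated by at most $\lambda$ elements.
\end{lemma}

\begin{proof}
By flatness, the maps $\theta_u$ are injective on every submodule of $A$. Suppose $A'\subseteq A$ is generated by at most $\lambda$ elements, so that the same holds for each $A'(i')$. For $u:i\to i'$, each generator of $A'(i')$ is an $R_{i'}$-linear combination of the images of finitely many elements of $A(i)$. Adjoin all these elements to $A'$, repeat countably often, and take the union.
\end{proof}

Let $S$ be a second flat diagram, indexed by $J$. Then $R\otimes S$ is a flat diagram indexed by $I\times J$. For cartesian modules $A$ over $R$ and $B$ over $S$, put $(A\boxtimes B)(i,j)=A(i)\otimes B(j)$. We obtain a cocontinuous functor
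$$\Phi:\Qch(R)\boxtimes\Qch(S)\lra\Qch(R\otimes S):A\odot B\longmapsto A\boxtimes B.$$
Its right adjoint $\Psi$ satisfies $(\Psi F)(A,B)=\Hom(A\boxtimes B,F)$.

\subsection{Presentations of stacks}\label{parstacks}
A \emph{presentation} of an algebraic stack $X$ consists of three families of affine schemes, with disjoint unions $U_0$, $U_1$, $U_2$, and smooth surjections
$$U_0\lra X,\qquad U_1\lra U_0\times_XU_0,\qquad U_2\lra K.$$
Here $K$, the space of triangles of edges, is the fibre product over $U_0\times_XU_0\times_XU_0$ of the three pullbacks of $U_1$. We require each face map to send each member of a family into a single member. We let $w(X)$ be the least total number of members. If $X$ is quasi-separated, fibre products of affine schemes over $X$ are qcqs. In that case $w(X)$ is finite when $X$ is quasi-compact, and equals $\ell(X)$ otherwise.

The coordinate rings and the iterated face maps form a flat diagram $R$ with smooth transition maps. A cartesian $R$-module amounts to a quasicoherent sheaf on $U_0$ and an isomorphism between its two pullbacks to $U_1$, subject to the cocycle condition on $U_2$. Two edges with the same image in $U_0\times_XU_0$ can locally be completed to triangles by the same two further edges, so the isomorphism descends to $U_0\times_XU_0$. Hence $\Qch(R)\cong\Qch(X)$ by smooth descent. If $S$ presents $Y$, the same argument in each variable gives $\Qch(R\otimes S)\cong\Qch(X\times Y)$, and $\Phi$ becomes the functor \eqref{eqphi}.

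\subsection{Germs}
Put $\ccc=\Qch(R)$ and $\ddd=\Qch(S)$, and fix $i\in I$, $j\in J$. Choose $\ccc_0$ and $\ddd_0$ closed under finite sums and subobjects. Then the pairs $(A,a)$ with $A\in\ccc_0$ and $a\in A(i)$ form a cofiltered category, as do the pairs $(B,b)$ with $B\in\ddd_0$ and $b\in B(j)$.

\begin{lemma}\label{lemgerm}
The functor $\Phi$ is exact, and for $M\in\ccc\boxtimes\ddd$ the map
$$\colim_{(A,a),(B,b)}M(A,B)\lra(\Phi M)(i,j):x\longmapsto\Phi(x)(a\otimes b)$$
is bijective.
\end{lemma}

\begin{proof}
For an arbitrary $\ccc_0\otimes\ddd_0$-module $M$ with sheafification $M^+$, there is a natural map $\colim M(A,B)\to(\Phi M^+)(i,j)$. Both sides are cocontinuous in $M$. If $M$ is represented by $(A_0,B_0)$, both sides equal $A_0(i)\otimes B_0(j)$. So the map is always bijective. Filtered colimits are exact and the inclusion of sheaves is left exact, whence $\Phi$ is left exact.
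\end{proof}

Since $\ccc_0$ and $\ddd_0$ can be enlarged at will, arbitrary objects $A$ and $B$ may be used to represent and compare germs.

\section{Continuity of flat diagrams}

In this section we carry out steps (i) and (ii). The main construction builds two cartesian modules at the same time, as colimits of sequences of modules which are not themselves cartesian. We keep the notation $\ccc=\Qch(R)$ and $\ddd=\Qch(S)$.

\subsection{Repairing morphisms}

\begin{definition}
A morphism $f:P\to P'$ in $\Mod(R)$ \emph{repairs} the arrow $u:i\to i'$ if there is an $R_{i'}$-linear map $\delta:P(i')\to P'(i)\otimes_{R_i}R_{i'}$ with
\begin{equation}\label{eqrepair}
\delta\theta_u=f_i\otimes1,\qquad\theta_u\delta=f_{i'}.
\end{equation}
\end{definition}

\begin{lemma}\label{lemrepair}
\begin{enumerate}
\item A morphism with cartesian target repairs every arrow, with a unique $\delta$.
\item If every arrow is repaired by infinitely many of the maps in a sequence $P_0\to P_1\to\cdots$, then $\colim P_n$ is cartesian.
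\item Let $P$ be $\kappa$-presented, and let $P\to G$ repair a set of fewer than $\kappa$ arrows. Then it factors as $P\to P'\to G$, where $P'$ is $\kappa$-presented and $P\to P'$ repairs the same arrows.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) we must take $\delta=\theta_u^{-1}f_{i'}$, and this works. In (2), the two identities \eqref{eqrepair} show respectively that $\theta_u$ is injective and surjective on the colimit. For (3), write $G$ as a $\kappa$-filtered colimit of $\kappa$-presented modules under $P$. The $R_{i'}$-modules $P(i')$ and $P(i)\otimes_{R_i}R_{i'}$ are $\kappa$-presented. So all the maps $\delta$ lift to one stage, and all the identities \eqref{eqrepair} hold at a later stage.
\end{proof}

For smooth transition maps, a universal repair exists as a countable pro-object. This plays the role of Deligne's formula for sections over an open subset.

\begin{lemma}\label{lemtower}
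Let $P$ be finitely presented and let $u:i\to i'$ be such that $R_{i'}$ is a countably presented $R_i$-module. There is a tower $\cdots\to Q_1\to Q_0$ of finitely presented modules under $P$ such that each $P\to Q_m$ repairs $u$, and
$$\colim_m\Hom(Q_m,G)\lra\Hom(P,G)$$
is bijective for every cartesian $G$.
\end{lemma}

\begin{proof}
Call a functor $\Mod(R)\to\Mod(k)$ \emph{sequential} if it is isomorphic to $\colim_m\Hom(Q_m,-)$ for a tower of finitely presented modules. Finite sums of sequential functors are sequential. So is the kernel of a natural transformation between two of them. Indeed, by the Yoneda lemma and after passing to a subsequence, the transformation is induced by a map of towers $Q'_m\to Q_m$, and its kernel is given by the tower of cokernels.

A countably presented flat module is the colimit of a sequence of finite free modules \cite{La}. Hence $G\mapsto G(i)\otimes_{R_i}R_{i'}$ is sequential.

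Let $H(G)$ be the $k$-module of pairs $(f:P\to G,\delta)$ satisfying \eqref{eqrepair}. Choose $p$ generators and $q$ relations for $P(i')$, and $r$ generators for $P(i)$. Then $H(G)$ is the kernel of a natural map
$$\Hom(P,G)\oplus(G(i)\otimes_{R_i}R_{i'})^p\lra(G(i)\otimes_{R_i}R_{i'})^{q+r}\oplus G(i')^p,$$
whose components express that $\delta$ is well defined and that \eqref{eqrepair} holds. Thus $H\cong\colim_m\Hom(Q_m,-)$. The identity of $Q_m$ gives an element of $H(Q_m)$, and hence compatible maps $P\to Q_m$ repairing $u$. For cartesian $G$ we have $H(G)=\Hom(P,G)$ by Lemma \ref{lemrepair}(1).
\end{proof}

Every flat algebra of finite presentation is countably presented as a module, so the lemma applies to presentations of stacks.

\subsection{$\lambda$-continuity}\label{parcont}
By a \emph{system over $A\in\ccc$} we mean a small filtered diagram in $\ccc$ with colimit $A$. As filtered colimits are exact, systems can be pulled back along morphisms $A'\to A$. A morphism $A'\to A$ is \emph{subordinate} to a system if it factors through one of its terms.

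\begin{definition}
The diagram $R$ is \emph{$\lambda$-continuous} if the following holds for every $A\in\ccc$ and every family of at most $\lambda$ systems over $A$. Each map $P\to A$ with $P\in\Mod(R)$ finitely presented factors as $P\to A'\to A$, where $A'\in\ccc$ and $A'\to A$ is subordinate to every system in the family.
\end{definition}

The name refers to the continuous categories of Johnstone and Joyal \cite{JJ}, whose linear version is studied in \cite{DR}.

\begin{proposition}\label{propall}
The diagram $R$ is $\lambda$-continuous for all $\lambda$ in each of the following cases:
\begin{enumerate}
\item $\ccc$ is a locally finitely presentable category;
\item $R$ is a finite presentation of a qcqs algebraic stack $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Write $A$ as a filtered colimit of objects $A_l$ that are finitely presentable in $\ccc$. The map $P\to A$ factors through some $A_l$, and $A_l\to A$ is subordinate to every system.

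(2) Let $p_i:\Spec(R_i)\to X$ be the structure maps. The inclusion $\ccc\subseteq\Mod(R)$ has the right adjoint $Q(G)=\lim_{i\in I}p_{i*}G(i)$, a version of the coherator. The limit is finite and the representable morphisms $p_i$ are qcqs, so $Q$ preserves filtered colimits. Write $A=\colim P_l$ as a filtered colimit of finitely presented $R$-modules. Then $A=Q(A)=\colim Q(P_l)$, so $P\to A$ factors through some $Q(P_l)$. The map $Q(P_l)\to A$ factors through $P_l$, and is therefore subordinate to every system.
\end{proof}

Case (2) can also be deduced from (1) and Rydh's theorem that every quasicoherent sheaf on a qcqs algebraic stack is a directed colimit of finitely presented ones \cite[Cor.~B]{Ry}.

\begin{proposition}\label{propb}
Let $R$ be a countable presentation of an algebraic stack. Then $R$ is $\lambda$-continuous for every $\lambda<\bb$.
\end{proposition}

\begin{proof}
List the arrows of $I$ as $u_0,u_1,\dots$, each occurring infinitely often. Consider $P\to A$ and systems over $A$ indexed by $\xi<\lambda$.

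For each finite sequence $t\in\N^{<\omega}$ we construct a finitely presented module $P_t$ with a map to $A$, starting from $P_\varnothing=P$. Given $P_t$ with $t$ of length $n$, take the tower $(Q_m)$ of Lemma \ref{lemtower} for $P_t$ and $u_n$. After discarding finitely many terms, $P_t\to A$ extends to $Q_0$. Fix an extension and put $P_{tm}=Q_m$, where $tm$ denotes $t$ followed by $m$. We have:
\begin{enumerate}
\item[($*$)] For $G\to A$ in $\ccc$, every map $P_t\to G$ over $A$ extends to a map $P_{tm}\to G$ over $A$ for all sufficiently large $m$.
\end{enumerate}
Indeed, an extension exists by the surjectivity in Lemma \ref{lemtower} for $G$. It lies over $A$ for large $m$ by the injectivity for $A$. Moreover, by Lemma \ref{lemrepair}(2), the colimit of the $P_t$ along any infinite branch is cartesian.

For each $\xi$ and each $s\in\N^{<\omega}$, choose a term $G_{\xi,s}$ of the $\xi$-th system and a lift $g_{\xi,s,s}:P_s\to G_{\xi,s}$ of $P_s\to A$. We recursively define maps $g_{\xi,s,t}:P_t\to G_{\xi,s}$ over $A$ for certain sequences $t$ extending $s$. Whenever $g_{\xi,s,t}$ is defined, use ($*$) to choose a number $m(\xi,s,t)$ and extensions $g_{\xi,s,tm}$ for all $m\geq m(\xi,s,t)$. Put
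$$f_\xi(t)=\max\{m(\xi,s,t)\mid s\text{ is an initial segment of }t\text{ and }g_{\xi,s,t}\text{ is defined}\}.$$
This is the maximum of a finite nonempty set.

Since $\N^{<\omega}$ is countable and $\lambda<\bb$, there is a function $f:\N^{<\omega}\to\N$ which dominates each $f_\xi$ outside a finite set. Put $t_0=\varnothing$, let $t_{n+1}$ be $t_n$ followed by $f(t_n)$, and put $A'=\colim P_{t_n}\in\ccc$. Given $\xi$, choose $N$ with $f(t_n)\geq f_\xi(t_n)$ for all $n\geq N$, and put $s=t_N$. By induction, the maps $g_{\xi,s,t_n}$ are defined and compatible for all $n\geq N$. They give a map $A'\to G_{\xi,s}$ over $A$.
\end{proof}

\subsection{The comparison theorem}\label{parcomp}
In this subsection $\lambda$ is an infinite cardinal, $R$ is a $\lambda$-continuous flat diagram of countable size, and $S$ is a flat diagram of size at most $\lambda$.

\begin{theorem}\label{thmcomp}
The functor $\Phi:\Qch(R)\boxtimes\Qch(S)\to\Qch(R\otimes S)$ is an equivalence.
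\end{theorem}

\begin{proof}
By Lemmas \ref{lemgerm} and \ref{lemfaith}, $\Phi$ is conservative. By Lemma \ref{lemcounit}, the counit $\Phi\Psi\to1$ is invertible. The triangle identity then shows that the unit is invertible too.
\end{proof}

\begin{lemma}\label{lemfaith}
If $\Phi M=0$, then $M=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemgen}, it suffices to show that every $x\in M(A,B)$ vanishes when $B$ is generated by at most $\lambda$ elements. For $A'\to A$ in $\ccc$, let $K(A')\subseteq B$ be the sum of the subobjects $B'$ such that $x$ vanishes on $A'\odot B'$. Then $x$ vanishes on $A'\odot K(A')$.

Fix a generator $b\in B(j)$, and consider the subobjects $A'\subseteq A$ with $b\in K(A')(j)$. They form a directed family, since $K(A')\cap K(A'')\subseteq K(A'+A'')$. Their union is $A$. Indeed, for $a\in A(i)$, Lemma \ref{lemgerm} provides $(A',a')\to(A,a)$ and $(B',b')\to(B,b)$ on which $x$ vanishes, and we may replace $A'$ and $B'$ by their images.

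We have thus obtained one system over $A$ for each generator of $B$. By $\lambda$-continuity, every element of $A$ lies in the image of some $A'\to A$ subordinate to all of them. For such $A'$ we have $K(A')=B$. The corresponding maps $A'\odot B\to A\odot B$ are jointly epimorphic, so $x=0$.
\end{proof}

Let $A\in\ccc$. We call a functor $T:(\ccc/A)^{\mathrm{op}}\to\Mod(S)$ \emph{almost cartesian} if the following holds for each arrow $v$ of $J$ and each $A'\to A$. Every element of the kernel or cokernel of $\theta_v$ on $T(A')$ restricts to zero on all terms of some system over $A'$.

\begin{lemma}\label{lemrect}
Let $T$ be almost cartesian, and let $a\in A(i)$ and $\tau\in T(A)(j)$. There exist $(A',a')\to(A,a)$ with $A'\in\ccc$, an object $B\in\ddd$, an element $b\in B(j)$, and a morphism $B\to T(A')$ sending $b$ to $\tau|_{A'}$.
\end{lemma}

\begin{proof}
List the arrows of $I$ as $u_0,u_1,\dots$, each occurring infinitely often. We construct
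\begin{itemize}
\item a tower $\cdots\to A_1\to A_0=A$ in $\ccc$;
\item finitely presented $R$-modules $P_0\to P_1\to\cdots$, where $P_n\to P_{n+1}$ repairs $u_n$;
\item $\lambda^+$-presented $S$-modules $B_0\to B_1\to\cdots$, where each map repairs every arrow of $J$;
\item maps $P_n\to A_n$ and $B_n\to T(A_n)$, compatible with the transition maps.
\end{itemize}
We start from $a:P_0=h_i\to A$ and $\tau:B_0=h_j\to T(A)$.

Given stage $n$, use Lemma \ref{lemrepair} to choose $P_n\to P_{n+1}\to A_n$. For each arrow $v:j_1\to j_2$, choose a presentation of $B_n(j_2)$ with at most $\lambda$ generators $y$ and at most $\lambda$ relations. Also choose at most $\lambda$ generators $z$ of $B_n(j_1)$.

The elements $y$ define at most $\lambda$ classes in the cokernels of the maps $\theta_v$ on $T(A_n)$. By $\lambda$-continuity there is a factorization $P_{n+1}\to A^*\to A_n$ with $A^*\in\ccc$ such that all these classes vanish on $A^*$. So we can choose elements
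$$\delta(y)\in T(A^*)(j_1)\otimes_{S_{j_1}}S_{j_2}$$
which $\theta_v$ maps to the images of the $y$.

Each relation $\sum c_yy=0$ gives an element $\sum c_y\delta(y)$ of $\Ker(\theta_v)$. For each $z$, write $\theta_v(z\otimes1)=\sum c_yy$. This gives another element of $\Ker(\theta_v)$, namely $\sum c_y\delta(y)$ minus the image of $z\otimes1$. A second application of $\lambda$-continuity yields $P_{n+1}\to A_{n+1}\to A^*$ such that all these elements vanish on $A_{n+1}$. This says exactly that $B_n\to T(A_{n+1})$ repairs every $v$. Lemma \ref{lemrepair}(3), with $\kappa=\lambda^+$, now provides $B_{n+1}$.

Put $A'=\colim P_n$ and $B=\colim B_n$. Both are cartesian by Lemma \ref{lemrepair}(2). The maps $P_m\to A_m\to A_n$ for $m\geq n$ define compatible maps $A'\to A_n$. The composites $B_n\to T(A_n)\to T(A')$ therefore define $B\to T(A')$. Take for $a'$ and $b$ the images of the generators of $P_0$ and $B_0$.
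\end{proof}

\begin{lemma}\label{lemcounit}
The counit $\Phi\Psi F\to F$ is invertible for every $F\in\Qch(R\otimes S)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemgerm}, we have to prove the bijectivity of
\begin{equation}\label{eqcounit}
\colim_{(A,a),(B,b)}\Hom(A\boxtimes B,F)\lra F(i,j):\varphi\longmapsto\varphi(a\otimes b).
\end{equation}
Put $F_j=F(-,j)\in\ccc$ and define $T(A)\in\Mod(S)$ by $T(A)(j)=\Hom_\ccc(A,F_j)$. Morphisms $B\to T(A)$ are the same as morphisms $A\boxtimes B\to F$.

We claim that $T$ is almost cartesian. For $v:j\to j'$, use Lazard's theorem \cite{La} to write $S_{j'}$ as a directed colimit of finite free $S_j$-modules $L_l$. Put $G_l=F_j\otimes_{S_j}L_l\in\ccc$, so that $F_{j'}=\colim G_l$. On $T(A)$, the map $\theta_v$ is
$$\colim_l\Hom(A,G_l)\lra\Hom(A,\colim_lG_l).$$
The class of $A\to F_{j'}$ in the cokernel vanishes on the system $(A\times_{F_{j'}}G_l)_l$. An element of the kernel represented by $A\to G_l$ vanishes on the system $(\Ker(A\to G_{l'}))_{l'\geq l}$. This proves the claim.

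For surjectivity, let $a\in F(i,j)$ and apply Lemma \ref{lemrect} with $A=F_j$ and $\tau=1_{F_j}$. We obtain $\varphi:A'\boxtimes B\to F$ with $\varphi(a'\otimes b)=a$.

For injectivity, let $\varphi:A\boxtimes B\to F$ satisfy $\varphi(a\otimes b)=0$. Replacing $A$ by the kernel of $\varphi(-\otimes b):A\to F_j$, which contains $a$, we may assume that $b$ maps to zero in $T(A)$. For $A'\to A$ put
$$T'(A')=\Ker(B\to T(A')).$$
Since $B$ is cartesian and $S$ is flat, $\theta_v$ is injective on $T'(A')$. Its cokernel embeds naturally in the kernel of $\theta_v$ on $T(A')$, by the snake lemma. So $T'$ is almost cartesian. Lemma \ref{lemrect} with $\tau=b$ gives $(A',a')\to(A,a)$ and $B'\to T'(A')\subseteq B$, with an element $b'$ mapping to $b$. The restriction of $\varphi$ to $A'\boxtimes B'$ is zero, so the germ of $\varphi$ vanishes.
\end{proof}

\section{Quasicoherent sheaves on products}

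We now return to geometry. After collecting the positive results in \S\ref{parpos}, we classify the locally noetherian pairs in \S\ref{parnoeth} and give examples in \S\ref{parex}. In \S\ref{partest} we show that $\lambda$-continuity is also a necessary condition.

\subsection{The product formula}\label{parpos}

\begin{theorem}\label{thmpos}
Let $X$ and $Y$ be algebraic stacks over a commutative ring $k$. The product formula holds for $(X,Y)$ in each of the following cases:
\begin{enumerate}
\item $X$ is quasi-compact and quasi-separated;
\item $w(X)\leq\aleph_0$ and $w(Y)<\bb$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose presentations of minimal size and put $\lambda=\max(w(Y),\aleph_0)$. Apply Theorem \ref{thmcomp}, using Proposition \ref{propall}(2) in the first case and Proposition \ref{propb} in the second.
\end{proof}

\subsection{Locally noetherian stacks}\label{parnoeth}
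In this subsection $k$ is a field, and $X$ and $Y$ are locally noetherian quasi-separated algebraic stacks over $k$. This includes all locally noetherian $k$-schemes.

\begin{theorem}\label{thmclass}
The product formula holds for $(X,Y)$ if and only if, possibly after interchanging $X$ and $Y$, one of the following holds:
\begin{enumerate}
\item[(a)] every irreducible component of $X$ is quasi-compact;
\item[(b)] every irreducible component $Z$ of $X$ has $\ell(Z)\leq\aleph_0$, and every irreducible component $W$ of $Y$ has $\ell(W)<\bb$.
\end{enumerate}
\end{theorem}

The proof needs three lemmas and a proposition. The first lemma is classical.

\begin{lemma}\label{lemcomb}
Let $(\kappa,\mu)$ be $(\aleph_0,\bb)$ or $(\aleph_1,\aleph_1)$. There is a function $n:\kappa\times\mu\to\N$ with the following property. For all $p:\kappa\to\N$ and $q:\mu\to\N$, there are $\alpha$ and $\beta$, outside any prescribed finite sets, with
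$$n(\alpha,\beta)>\max(p(\alpha),q(\beta)).$$
\end{lemma}

\begin{proof}
In the first case, let the functions $n(-,\beta)$ form an unbounded family. A countable union of bounded families is bounded. So for some $r$, the members with $q(\beta)\leq r$ and $\beta$ outside the prescribed set still form an unbounded family. One of them exceeds $\max(p,r)$ infinitely often.

In the second case, choose $n(-,\beta)$ injective on the countable set $\{\alpha<\beta\}$. For some $r$, both $\{p\leq r\}$ and $\{q\leq r\}$ are uncountable. Choose $\beta$ in the second set, outside the prescribed set and above infinitely many elements $\alpha$ of the first. All but finitely many of these satisfy $n(\alpha,\beta)>r$.
\end{proof}

\begin{lemma}\label{lemlocfin}
Let $Z$ be a locally noetherian space with $\ell(Z)\geq\kappa\geq\aleph_0$. There is a locally finite family $(Z_\alpha)_{\alpha<\kappa}$ of nonempty closed subsets, all disjoint from one nonempty open $U$.
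\end{lemma}

\begin{proof}
Fix a nonempty quasi-compact open $U$. Recursively choose a point $z_\alpha$ outside $U\cup\bigcup_{\gamma<\alpha}U_\gamma$ and a quasi-compact open $U_\alpha\ni z_\alpha$. Let $Z_\alpha$ be the closure of $z_\alpha$. If a noetherian open $V$ meets $Z_\alpha$, then $z_\alpha\in V$, so the chain of opens $V\cap\bigcup_{\gamma\leq\alpha}U_\gamma$ increases strictly at $\alpha$. This can happen only finitely often.
\end{proof}

\begin{proposition}\label{propneg}
Let $(\kappa,\mu)$ be as in Lemma \ref{lemcomb}. Suppose there are irreducible components $Z\subseteq X$ and $W\subseteq Y$ with $\ell(Z)\geq\kappa$ and $\ell(W)\geq\mu$. Then the product formula fails for $(X,Y)$.
\end{proposition}

\begin{proof}
Give $Z$ and $W$ their reduced structures, and regard $\ooo_Z$ and $\ooo_W$ as sheaves on $X$ and $Y$. Choose $U,(Z_\alpha)_{\alpha<\kappa}$ in $Z$ and $V,(W_\beta)_{\beta<\mu}$ in $W$ as in Lemma \ref{lemlocfin}. Let $\iii_\alpha\subseteq\ooo_Z$ and $\jjj_\beta\subseteq\ooo_W$ be the corresponding ideals. With $n$ as in Lemma \ref{lemcomb}, put
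$$F=\bigcap_{\alpha,\beta}\Ker\Big(\ooo_Z\boxtimes\ooo_W\lra\ooo_Z/\iii_\alpha^{n(\alpha,\beta)}\boxtimes\ooo_W/\jjj_\beta^{n(\alpha,\beta)}\Big).$$
The intersection is locally finite, so $F$ is quasicoherent. It is nonzero because it is the structure sheaf on $U\times V$.

Suppose that $\Phi$ is an equivalence. By (S), there is a nonzero morphism
$$\varphi=\sum_{l=1}^r\chi_l\boxtimes\psi_l:A\boxtimes B\lra\ooo_Z\boxtimes\ooo_W$$
with image in $F$. Taking $r$ minimal, we may assume that the $\chi_l\in\Hom(A,\ooo_Z)$ are linearly independent over $k$, and likewise the $\psi_l$.

A quasicoherent ideal of $\ooo_Z$ contained in all powers of $\iii_\alpha$ is zero. Indeed, Krull's intersection theorem on a smooth chart shows that it vanishes on a nonempty open, and $Z$ is reduced and irreducible. Hence the kernels of the maps
$$k\chi_1+\dots+k\chi_r\lra\Hom(A,\ooo_Z/\iii_\alpha^m)$$
decrease with $m$ and have zero intersection. By finite dimensionality they vanish for all $m\geq p(\alpha)$, for some $p(\alpha)\in\N$. In the same way, the $\psi_l$ remain independent modulo $\jjj_\beta^m$ for all $m\geq q(\beta)$.

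Choose $\alpha,\beta$ with $m=n(\alpha,\beta)>\max(p(\alpha),q(\beta))$. The reductions $\bar\chi_l$ modulo $\iii_\alpha^m$ are independent, and so are the reductions $\bar\psi_l$ modulo $\jjj_\beta^m$. Yet $\sum\bar\chi_l\boxtimes\bar\psi_l=0$, since $\varphi$ lands in $F$. Take a section $b$ of $B$ on an affine chart with $\bar\psi_1(b)\neq0$, and a $k$-linear functional $\epsilon$ with $\epsilon(\bar\psi_1(b))\neq0$. We obtain the nontrivial relation $\sum\epsilon(\bar\psi_l(b))\bar\chi_l=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lemlfp}
If the irreducible components of $X$ are quasi-compact, then $\Qch(X)$ is locally finitely presentable.
\end{lemma}

\begin{proof}
A coherent sheaf with quasi-compact support is a finitely presentable object, since morphisms out of it can be computed on a noetherian open containing the support. We show that every $A\in\Qch(X)$ is the union of such subsheaves.

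Let $U$ be a quasi-compact open. Its closure $\overline U$ is a finite union of irreducible components, and so lies in a quasi-compact open $U'$. Let $\iii\subseteq\ooo_{U'}$ be the radical ideal of $U'\setminus U$. Some power $\iii^m$ vanishes on $U'\setminus\overline U$. For every coherent $G\subseteq A|_{U'}$, the sheaf $\iii^mG$ is supported on $\overline U$. It therefore extends by zero to a coherent subsheaf of $A$ which agrees with $G$ on $U$. Finally, $A|_{U'}$ is the union of its coherent subsheaves (see \cite[Cor.~B]{Ry}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmclass}]
Suppose that (a) and (b) fail in both orders. Then each of $X$ and $Y$ has a component with $\ell\geq\aleph_0$. If one of them has a component with $\ell\geq\bb$, apply Proposition \ref{propneg} with $(\aleph_0,\bb)$. Otherwise, the failure of (b) in both orders gives each of them a component with $\ell\geq\aleph_1$, and we apply Proposition \ref{propneg} with $(\aleph_1,\aleph_1)$.

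For the converse we may assume that $X$ and $Y$ are connected. Indeed, connected components are open, and $\boxtimes$ distributes over products of Grothendieck categories, these being also coproducts.

Let $\nu$ be an uncountable regular cardinal, and suppose that all irreducible components of $X$ have $\ell<\nu$. A quasi-compact open meets finitely many components, so each component meets fewer than $\nu$ others. Any two components are joined by a finite chain. Hence $X$ has fewer than $\nu$ components, and $\ell(X)<\nu$. The same applies to $Y$.

In case (b), taking $\nu=\aleph_1$ and $\nu=\bb$ gives $w(X)\leq\aleph_0$ and $w(Y)<\bb$, so Theorem \ref{thmpos} applies. In case (a) we again have $w(X)\leq\aleph_0$, and we conclude by Lemma \ref{lemlfp}, Proposition \ref{propall}(1) and Theorem \ref{thmcomp}.
\end{proof}

\subsection{Examples}\label{parex}
We continue to work over a field $k$.

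\begin{example}
For an infinite cardinal $\kappa$, let $L_\kappa$ be obtained by glueing $\kappa$ copies of $\Spec\,k[y]$ along $\Spec\,k[y^{\pm1}]$. It is irreducible with $\ell(L_\kappa)=\kappa$. The product formula holds for $(L_{\aleph_0},L_{\aleph_0})$. It fails for $(L_{\aleph_0},L_\bb)$ and for $(L_{\aleph_1},L_{\aleph_1})$, so neither bound in Theorem \ref{thmpos}(2) can be improved. For $(L_{\aleph_0},L_{\aleph_1})$ it holds if and only if $\bb>\aleph_1$.
\end{example}

\begin{corollary}
The product formula holds for all pairs of separated schemes locally of finite type over $k$ if and only if $k$ is countable. If $k$ is uncountable, it fails for $(X,X)$ with $X$ a smooth separated irreducible surface.
\end{corollary}

\begin{proof}
Let $k$ be countable and let $Z$ be integral, separated and locally of finite type. A nonempty affine open of $Z$ is determined by its coordinate ring, a finitely generated subalgebra of the countable field $k(Z)$. Thus $\ell(Z)\leq\aleph_0$, and Theorem \ref{thmclass} applies.

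For uncountable $k$ we use an algebraic version of Pr\"ufer's surface. For $c\in k$ put $t_c=(x-c)/y$. Let $X$ be obtained by glueing the planes $\Spec\,k[y,t_c]$ along their common open $\Spec\,k[x,y^{\pm1}]$. For $c\neq c'$ we have $t_c-t_{c'}=(c'-c)/y$. So any two of the coordinate rings generate $k[x,y^{\pm1}]$, and $X$ is separated. The line $y=0$ of each plane lies in no other plane. Hence $\ell(X)=|k|\geq\aleph_1$, and Proposition \ref{propneg} applies.
\end{proof}

Quasi-separatedness cannot be dropped from Theorem \ref{thmpos}(1).

\begin{proposition}
There is a quasi-compact $k$-scheme $X$ for which $\Phi:\Qch(X)\boxtimes\Qch(X)\to\Qch(X\times X)$ is not essentially surjective.
\end{proposition}

\begin{proof}
Let $\Lambda$ be the ring of functions $\aleph_1\to k[x]$ that are constant outside a finite set, and let $e_\alpha\in\Lambda$ be the indicator function of $\alpha$. Let $X$ be obtained by glueing two copies $U_1,U_2$ of $\Spec\,\Lambda$ along $\bigcup_\alpha D(xe_\alpha)$. In the second factor we write $y,e'_\beta,V_1,V_2$. Take $n$ as in Lemma \ref{lemcomb} for $(\aleph_1,\aleph_1)$. Define an ideal $F\subseteq\ooo_{X\times X}$ by the following generators:
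\begin{align*}
U_1\times V_1&:\ 1, & U_1\times V_2&:\ \text{all }e'_\beta,\\
U_2\times V_1&:\ \text{all }e_\alpha, & U_2\times V_2&:\ \text{all }x^{n(\alpha,\beta)}e_\alpha e'_\beta\text{ and }y^{n(\alpha,\beta)}e_\alpha e'_\beta.
\end{align*}
These ideals agree on the overlaps, so $F$ is quasicoherent.

An element $f\in\Lambda\otimes\Lambda$ has components $f_{\alpha\beta}\in k[x,y]$. These have a common value $f_\infty$ for $\alpha$ and $\beta$ outside finite sets, and $f\mapsto f_\infty$ is a ring homomorphism. Suppose $F$ is in the essential image of $\Phi$. Then it is a quotient of a sum of external products. So there are $\varphi:A\boxtimes B\to F$, $a\in A(U_1)$ and $b\in B(V_1)$ such that $f=\varphi(a\otimes b)$ has $f_\infty\neq0$.

Choose $a_\alpha\in A(U_2)$ restricting to $x^{p(\alpha)}a$ on $D(xe_\alpha)$, for a suitable $p(\alpha)\in\N$. Similarly choose $b_\beta\in B(V_2)$ restricting to $y^{q(\beta)}b$ on $D(ye'_\beta)$. The $(\alpha,\beta)$-component of $\varphi(a_\alpha\otimes b_\beta)$ is $x^{p(\alpha)}y^{q(\beta)}f_{\alpha\beta}$, and it lies in $(x^{n(\alpha,\beta)},y^{n(\alpha,\beta)})$. Hence
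$$n(\alpha,\beta)\leq\max(p(\alpha),q(\beta))+\deg f_\infty$$
for all $\alpha,\beta$ outside finite sets. This contradicts Lemma \ref{lemcomb}.
\end{proof}

\subsection{A test scheme}\label{partest}
Let $k$ again be any commutative ring. Without noetherian hypotheses, the schemes $L_\lambda$ still detect every failure caused by a countably presented stack.

\begin{theorem}\label{thmtest}
Let $R$ be a countable presentation of an algebraic stack $X$, and let $\lambda$ be infinite. The following are equivalent:
\begin{enumerate}
\item the product formula holds for $(X,Y)$ whenever $w(Y)\leq\lambda$;
\item the product formula holds for $(X,L_\lambda)$;
\item $R$ is $\lambda$-continuous.
\end{enumerate}
If these conditions hold for $\lambda=2^{\aleph_0}$, then they hold for all $\lambda$.
\end{theorem}

\begin{proof}
By Theorem \ref{thmcomp}, (3) implies (1), and (1) clearly implies (2). Assume (2), and consider $P\to A$ and systems over $A$ indexed by $\xi<\lambda$.

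We first reduce to sequences. By Lemma \ref{lemrepair}, $P\to A$ factors through a cartesian module which is the colimit of a sequence $(P_n)$ of finitely presented modules. Pulling back the systems, we may assume $A=\colim P_n$. In the $\xi$-th system choose a sequence of terms $G_n$ and compatible lifts $P_n\to G_n$. These define a section of $\colim G_n\to A$. Pulling $(G_n)$ back along this section gives a sequence $(G_{\xi,n})_n$ with colimit $A$, all of whose terms are subordinate to the $\xi$-th system.

Describe $L_\lambda$ by the flat diagram consisting of $\lambda$ copies of $k[y]$ mapping to $S_j=k[y^{\pm1}]$. Define $F\in\Qch(X\times L_\lambda)$ to be $\bigoplus_{n\geq0}G_{\xi,n}y^n$ over the $\xi$-th line, with $y$ acting by the transition maps. These modules are glued along $F_j=A[y^{\pm1}]$.

For $B\in\Qch(L_\lambda)$, let $F(B)\in\ccc$ represent the functor $\Hom(-\boxtimes B,F)$. Each $b\in B(j)$ gives an evaluation map $F(B)\to F_j$. By (2), the maps \eqref{eqcounit} are bijective, which means that $F_j=\colim_{(B,b)}F(B)$. Therefore $P\to A=Ay^0\subseteq F_j$ lifts to $A'=F(B)$ for some $(B,b)$. Let $A'\to A$ be the constant term of evaluation at $b$. For each $\xi$, some $y^Nb$ comes from a section of $B$ on the $\xi$-th line. Evaluating at that section and taking the coefficient of $y^N$ lifts $A'\to A$ to $G_{\xi,N}$. This proves (3).

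Finally, let $R$ be $2^{\aleph_0}$-continuous, and consider $P\to A$ and any family of systems over $A$. Form the tree $(P_t)$ from the proof of Proposition \ref{propb}. Suppose that for each branch, the colimit along it fails to be subordinate to some system of the family. Choose one such system per branch, and then $P\to A'\to A$ subordinate to these at most $2^{\aleph_0}$ systems. By ($*$), the colimit along some branch maps to $A'$ over $A$, a contradiction. So some branch gives the required factorization.
\end{proof}

\section{Relation with other product theorems}

The theorems of Brandenburg and Stefanich also cover fibre products. In \S\ref{parrel} we deduce the corresponding form of our results. In \S\ref{parcw} we compare with topology.

\subsection{Relation with fibre products}\label{parrel}
We work in the $2$-category of locally presentable $k$-linear symmetric monoidal categories and cocontinuous tensor functors, in which $\boxtimes$ is the coproduct. Together with Theorem \ref{thmpos}, the following extends \cite[Thm.~A]{Br}, where $X$, $Y$ and $Z$ are qcqs schemes. For algebraic stacks it also extends the abelian formula of \cite{St}, where $X$ and $Y$ are quasi-compact with quasi-affine diagonal and $Z$ has affine diagonal.

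\begin{proposition}
Let $X\to Z\leftarrow Y$ be morphisms of algebraic stacks, where $Z$ is quasi-compact with quasi-affine diagonal. If the product formula holds for $(X,Y)$, then $\Qch(X\times_ZY)$ is the pushout of $\Qch(X)\leftarrow\Qch(Z)\to\Qch(Y)$.
\end{proposition}

\begin{proof}
The product formula also holds for $(Z,Z)$, by Theorem \ref{thmpos}. So the pushout in question is that of $\Qch(X\times Y)\leftarrow\Qch(Z\times Z)\to\Qch(Z)$. Factor the diagonal as a quasi-compact open immersion $Z\to Z'$ followed by an affine morphism $Z'\to Z\times Z$. It suffices to show that $\Qch$ takes every base change of either morphism to a pushout. For the affine morphism this is the universal property of the category of modules over a commutative algebra.

For the open immersion we argue as in \cite[Thm.~B]{Br}. By \cite[Cor.~B]{Ry}, the complement of $Z$ is defined by an ideal $\iii\subseteq\ooo_{Z'}$ of finite type. Given $f:T\to Z'$, let $\iota:f^{-1}(Z)\to T$ be the inclusion, and let $e:f^*\iii\to\ooo_T$ be the canonical map, with image $\jjj$. We claim that $\iota^*$ is the universal cocontinuous tensor functor inverting $e$. Applying this to $f$ and to $1_{Z'}$ gives the pushout property.

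For the claim we must show that $F\in\Qch(T)$ lies in the essential image of $\iota_*$ if and only if $\Hom(e\otimes M,F)$ is bijective for all $M$. Necessity is clear. Conversely, taking $M$ annihilated by $\jjj$ shows that $F$ has no $\jjj$-torsion, so $F\subseteq\iota_*\iota^*F$. If the inclusion is proper, there is a quasicoherent $F'$ with $F\subsetneq F'\subseteq\iota_*\iota^*F$ and $\jjj F'\subseteq F$. Then $e\otimes F'$ lands in $F$, and so extends to a morphism $F'\to F$ which is the identity on $\jjj F'$. As $F'$ has no $\jjj$-torsion, this morphism is the identity of $F'$, a contradiction.
\end{proof}

\subsection{Relation with products of CW complexes and future prospects}\label{parcw}
Brooke-Taylor \cite{BT} proved that a product of two CW complexes is a CW complex exactly when one factor is locally finite, or one has countably many cells in each component and the other has fewer than $\bb$. Theorem \ref{thmclass} has the same shape, with $\Qch(X)\boxtimes\Qch(Y)$ in the role of the product topology and $\Qch(X\times Y)$ in that of the weak topology.

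No topological theorem enters our proofs, but several ideas do. The sheaf $F$ in Proposition \ref{propneg} imitates Dowker's example \cite{Do}. Functions as in Lemma \ref{lemcomb} underlie the topological counterexamples (see \cite{Ta}, \cite{BT}). The maximum over initial segments in Proposition \ref{propb}, and the successive shrinking with a fixed finite part in Lemma \ref{lemrect}, are adapted from the proof in \cite{BT}.

We have not classified the pairs $(X,Y)$ outside the locally noetherian case over a field. Beyond that case, Theorem \ref{thmtest} gives a criterion on a countably presented $X$ rather than on the pair. For such an $X$, it follows from Proposition \ref{propb} and Theorem \ref{thmtest} that the least $w(Y)$ for which the formula fails, if there is one, lies between $\bb$ and $2^{\aleph_0}$. Under the hypotheses of Theorem \ref{thmclass} it equals $\bb$. We do not know whether it always does.

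\end{document}
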